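\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Whittaker modules over $W$-algebras\\ and twisted quantum reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Whittaker modules of any irregular type over a principal
$W$-algebra are highest weight modules over a twisted $W$-algebra of a Levi
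subalgebra. This classifies the irreducible ones for all simple Lie algebras and
all non-critical levels. As applications we obtain twisted free field
realizations and irreducibility criteria for universal Whittaker modules.
\end{abstract}

\section{Introduction}

We start from a triple $(\fg,\sigma,k)$, where $\fg$ is a simple Lie algebra of
rank $\ell$, $\sigma$ is a diagram automorphism (possibly trivial) and
$k\neq -h^\vee$. The principal $W$-algebra $\W(\fg)$ of level $k$ is freely
generated by fields $J^1,\dots,J^\ell$, whose weights $\Delta_i$ are the degrees
of $\fg$. Its $\sigma$-twisted highest weight modules belong to the theory of
twisted quantum reduction of Kac and Wakimoto \cite{KW2}. Our subject is the
modules generated instead by a Whittaker vector. The basic example depends on a
rational number $s>0$, the slope, and is defined by
\begin{equation}\label{eq:whit}
 J^i_nv=\chi^i_nv\quad\hbox{for } n\geq s(\Delta_i-1),\qquad
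 \hbox{where }\chi^i_n=0\hbox{ for } n>s\Delta_i .
\end{equation}
The problem is to decide when the universal module $M(s,\chi)$ generated by such
a vector is irreducible, and to classify the irreducible Whittaker modules.

For $\fg=sl_2$, that is, for the Virasoro algebra, this was done in
\cite{OW,LGZ,FJK}; see also \cite{MZ}. In higher rank the vectors
(\ref{eq:whit}) describe irregular singularities in conformal field theory
\cite{G,GT,KMST}. The Gaiotto vectors, which have the smallest slope, have been
studied in completions of Verma modules \cite{MO,BFN,BBCC}. The closest result
on irreducibility that we know is the recent one of Adamovi\'c and Yu \cite{AY}.
It concerns $\fg=sl_3$, and leaves the modules generated by Gaiotto vectors for
future work.

The difficulty comes from monodromy. The numbers $\chi^i_n$ determine a polar
part $Q(z)$ with values in the Cartan subalgebra, and in general $Q$ is moved by
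an element of the Weyl group when $z$ goes around $0$. One would like to use a
Fock module twisted by this element. This was done in \cite{BM,BBCCN} for simply
laced $\fg$ and $k+h^\vee=1$, where the Weyl group fixes the image of the Miura
map. At other levels it does not.

The idea that we take from \cite{KW2} is to twist the quantum reduction,
together with its free field realization, by an automorphism fixing the
$sl_2$-triple. The monodromy of $Q$ is not such an automorphism of $\fg$, but it
defines one, $\sigma_Q$, of the centralizer $\fl$ of $Q$. We show that the Miura
map, shifted by $Q$, can be corrected by an infinite series so that it becomes
compatible with this twist (Theorem \ref{th:miura}). This has three consequences.

First, the modules of type $Q$ over $\W(\fg)$ form a category equivalent to a
category of $\sigma_Q$-twisted $\W(\fl)$-modules, and Whittaker vectors
correspond to highest weight vectors. Hence the irreducible Whittaker modules are
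classified by a Weyl group orbit of $Q$ and a highest weight
(Theorem \ref{th:main}). Second, for any rational slope, $M(s,\chi)$ is an
irreducible twisted Fock module whenever the leading term of $\chi$ is regular
(Theorem \ref{th:regular}). This covers all Gaiotto vectors. Third, for
$\sigma=1$, integral $s$ and arbitrary $\chi$, we give a necessary and sufficient
condition for irreducibility in terms of the discriminant
(Theorem \ref{th:criterion}). We do not classify the irreducible modules having
no Whittaker vector; for the Virasoro algebra these are treated in \cite{MZ}.

The classification is modelled on the formal normal form of a connection
\cite{BV} and on the use of twisted Levi subgroups for $p$-adic groups \cite{Y}.
Free fields with a pole occur in \cite{GT,Fe,AY}, and the restriction of
Whittaker modules to orbifolds was studied in \cite{T,ALPY}.
Lemma \ref{lem:refl} is a version, with variable parameter, of the Liouville
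reflection operator \cite{ZZ,MO}.

\section{Twisted fields with Laurent series coefficients}

Let $\fh\simeq\fh^*$ be a Cartan subalgebra of $\fg$ and $W$ the Weyl group. Let
$\pi$ be the Heisenberg vertex algebra with
$[b_\lambda b']=(k+h^\vee)(b|b')\lambda$ for $b,b'\in\fh$. As a vector space
$\pi$ is the polynomial ring in the $\partial^jb$. It is graded by \emph{weight},
where $\partial^jb$ has weight $j+1$, and filtered by \emph{degree}, the number of
factors. By Wick's theorem $\deg u_{(n)}u'\leq\deg u+\deg u'$, and
$\deg u_{(n)}u'\leq\deg u+\deg u'-2$ for $n\geq0$. The part of top degree of an
element is called its symbol.

For a standard Levi subalgebra $\fl$, with center $\fz(\fl)$ and Weyl group
$W_\fl$, the Miura map identifies the principal $W$-algebra of $\fl$ with a graded
subalgebra $\W(\fl)\subset\pi$. It is the tensor product of the Heisenberg algebra
of $\fz(\fl)$ and of the $W$-algebras of the simple ideals of $\fl$, all at
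non-critical levels. We use the following known facts \cite{FF,FB,KW1,A,Ge}.

\begin{itemize}
\item[(W1)] $\W(\fl)$ is freely generated by homogeneous elements
$J^i=P_i+(\hbox{terms with derivatives})$, $1\leq i\leq\ell$, where the $P_i$ are
basic invariants of $W_\fl$, of degrees $\Delta_i$.
\item[(W2)] $\W(\fl)\subset\W(\fl')$ if $\fl'\subset\fl$. If $\fl$ has a single
simple root $\alpha$, then $\W(\fl)$ is generated by $\alpha^\perp$ and
$T={:}\beta\beta{:}+2\epsilon\,\partial\beta$, where $\beta=\alpha^\vee$ and
$\epsilon$ is a constant.
\item[(W3)] An isometry of $\fh$ permuting the simple roots of $\fl$ preserves
$\W(\fl)$.
\end{itemize}

The $\partial^jP_i$ are algebraically independent. Hence the ordered monomials in
the $\partial^jJ^i$ with $\sum\Delta_i\leq e$ form a basis of the space of elements
of $\W(\fl)$ of degree $\leq e$.

Let $\sigma$ be an isometry of finite order as in (W3), and put $U=\W(\fl)$. Then
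$\sigma$ lifts to an automorphism of $\fl$ fixing a principal $sl_2$-triple, and
the $\sigma$-twisted $U$-modules are the modules over the twisted quantum
reduction of \cite[Theorem 2.1]{KW2}. We choose the $J^i$ to be eigenvectors of
$\sigma$. If $u$ has weight $\Delta$ and $\sigma u=e^{2\pi i\mu}u$, we write
$Y(u,z)=\sum_{n\in\mu+\ZZ}u_nz^{-n-\Delta}$. Modules are restricted
($u_nv=0$ for $n\gg0$), but no grading is assumed.

Fix $N$ with $\sigma^N=1$; it may be replaced by a multiple at any time. Put
$t=z^{1/N}$, $K=\CC((t))$ and $O=\CC[[t]]$. The space $U_K=U\otimes K$ is a vertex
algebra with
\[
 (fu)_{(n)}(gu')=\sum_{j\geq0}\frac{\partial_z^jf}{j!}\,g\,u_{(n+j)}u' .
\]
For $u$ of weight $\Delta$ let $\wt u=z^\Delta u$, and let $\wt U$ be the span of
these elements. It is closed under the products
\[
 a\circ_nb=z^{-n-1}a_{(n)}b\qquad(n\in\ZZ).
\]
A \emph{monomial} in elements $B^i\in U_K$ is an expression
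$B^{i_1}\circ_{n_1}(\cdots(B^{i_q}\circ_{n_q}1))$ with all $n_j<0$. It is
\emph{ordered} if the pairs $(i_j,n_j)$ follow a fixed total order.

For rational $\rho\geq0$ let $G_\rho^p\subset\pi_K$ be the $O$-span of the elements
$z^m\wt u$ with $m-\rho\deg u\geq p$. We say that its elements have
$\rho$-\emph{order} at least $p$. The set of orders is discrete, and
\[
 G_\rho^p\circ_nG_\rho^{p'}\subset G_\rho^{p+p'},\qquad
 G_\rho^p\subset G_{\rho'}^p\ \hbox{ if }\rho\geq\rho' .
\]
The filtration $G_0$ is the $t$-adic one. The corresponding completion of $U_K$ is
$\wh U=\wt U((t))$, and the products $\circ_n$ extend to it. Congruences modulo $t$
are taken in $\wt\pi[[t]]$.

Let $\gamma$ be the substitution $t\mapsto e^{2\pi i/N}t$, and put
$\theta=\sigma^{-1}\otimes\gamma$. For a $\sigma$-twisted module $M$, extend $Y$ to
$U_K$ by $K$-linearity and write $Y(a,z)=\sum_na_{[n]}z^{-n}$, so that
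$\wt u_{[n]}=u_n$. The axioms of a twisted module take the form
\begin{equation}\label{eq:equiv}
 Y(1,z)=1,\qquad Y(\theta a,z)=\gamma\,Y(a,z),
\end{equation}
\begin{multline}\label{eq:borch}
 \sum_{j\geq0}\binom{m-1}{j}Y(a\circ_{n+j}b,z)\\
 =\sum_{j\geq0}(-1)^j\binom nj\Bigl(z^{j-m-n}a_{[m+n-j]}Y(b,z)
   -(-1)^nz^{-m-j}Y(b,z)a_{[m+j]}\Bigr).
\end{multline}
Here $n\in\ZZ$, and $\theta a=e^{-2\pi im}a$.

An \emph{integral form} of $U_K$ is a $\theta$-stable $O$-submodule $\fo$, closed
under all $\circ_n$, with $K\fo=U_K$. A vector $v\in M$ is $\fo$-\emph{bounded} if
$Y(\fo,z)v\subset t^{-c}M[[t]]$ for some $c$.

\begin{lemma}\label{lem:bounded}
(a) The $\fo$-bounded vectors form a submodule.

(b) If all vectors are $\fo$-bounded, then $Y$ has a unique continuous extension to
the completion of $U_K$ with respect to the subspaces $t^p\fo$, and
(\ref{eq:equiv}), (\ref{eq:borch}) hold for this extension.
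\end{lemma}

\begin{proof}
For $a,b\in\fo$, formula (\ref{eq:borch}) with $n=0$ shows that
$[a_{[m]},Y(b,z)]\in z^mY(\fo,z)$. This gives (a).

In (b), each coefficient of $Y(a,z)v$ vanishes for $a\in t^p\fo$ with $p\gg0$, which
defines the extension. Apply (\ref{eq:borch}) to a vector and take one coefficient.
Fix one of $a,b$ in the completion. If the other lies in $t^p\fo$ with $p\gg0$, then
all terms on both sides vanish. So both sides are separately continuous, and the
identity extends from the dense subspace $U_K$.
\end{proof}

We shall use the usual straightening argument. By (\ref{eq:borch}), modulo terms of
lower total degree, the modes commute and the modes of a normally ordered product
are sums of products of modes. Hence, by induction on the degree:
\begin{equation}\label{eq:straight}
 \begin{minipage}{0.82\textwidth}
 if $J^i_n$ acts on $v$ by a scalar for all $n\geq n_i$, then the submodule
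 generated by $v$ is spanned by the ordered products of the $J^i_n$, $n<n_i$,
 applied to $v$.
 \end{minipage}
\end{equation}
The same holds over a commutative ring of scalars.

A nonzero vector $v$ is a \emph{highest weight vector} if $u_nv=0$ for $n>0$ and
$u_0v\in\CC v$, for all $u\in U$. Its \emph{weight} is the tuple of eigenvalues of
the $J^i_0$ with $\sigma J^i=J^i$. By (\ref{eq:borch}) it determines the eigenvalues
of all $u_0$. The differentials $dP_i$ at a $\sigma$-fixed point which is regular
for $\fl$ form a basis of $\fh^*$, so there are $d=\dim\fh^\sigma$ invariant
generators.

Every weight in $\CC^d$ occurs in a twisted Fock module of $\pi$. Indeed, the
eigenvalues on the vacuum of such a module are polynomials on $\fh^\sigma$ with
leading terms $P_i|_{\fh^\sigma}$. These have no common zero except $0$, because the
non-invariant $P_i$ vanish on $\fh^\sigma$. So the map $\fh^\sigma\to\CC^d$ is finite
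and surjective. The universal module with a given highest weight, the Verma module,
is graded by $L_0$ and has a one-dimensional top. Thus the irreducible highest weight
modules are parametrized by $\CC^d$ (cf.\ \cite{KW2,DLM}).

\section{The twisted Miura map}

From now on $\sigma$ is a diagram automorphism of $\fg$. All arguments below remain
valid when $\fg$ is replaced by a standard Levi subalgebra, and we shall use this.

For $Z\in\fh\otimes K$ let $\tau_Z$ be the $K$-linear automorphism of $\pi_K$ given
by $\wt b\mapsto\wt b+(b|Z)$. On polynomials in the $\partial^jb$ it acts by
substitution. It preserves $G_\rho$ if the pole of $Z$ has order $\leq\rho$ in $z$,
and it preserves $\W(\fl)_K$ if $Z\in\fz(\fl)\otimes K$. Also
$\theta\tau_Z=\tau_{\theta Z}\theta$.

A \emph{polar part} is an element
\[
 Q=A_1z^{-s_1}+A_2z^{-s_2}+\cdots\in\fh\otimes t^{-1}\CC[t^{-1}],\qquad
 s_1>s_2>\cdots>0 .
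\]
We call $Q$ \emph{standard} if the centralizer of $A_1,\dots,A_j$ is a standard Levi
subalgebra for every $j$. Every $W$-orbit contains a standard element, as one sees by
ordering the roots lexicographically. Put
\[
 \fo_Q=\{a\in\W(\fg)_K\mid \tau_Qa\in\wt\pi[[t]]\}.
\]

\begin{lemma}\label{lem:dense}
Let $Q$ be standard, with centralizer $\fl$, and let $0\leq\rho<s_j$ for all $j$.
Then $\tau_Q\W(\fg)_K$ is a subspace of $\W(\fl)_K$ which is dense for the
filtration $G_\rho$.
\end{lemma}

\begin{proof}
The inclusion follows from (W2). Let $A=A_1$, $s=s_1$, $\hbar=z^s$ and
$\tau=\tau_{Az^{-s}}$, and let $\fm$ be the centralizer of $A$. Choose a rational
$\rho'<s$, larger than $\rho$ and $s_2$, such that $(s-\rho')\Delta<s$ for all degrees
$\Delta$ of $W_\fm$. We first show that $\tau\W(\fg)_K$ is $G_{\rho'}$-dense in
$\W(\fm)_K$.

Let $f=\sum f_e\in\CC[\fh]^W$, with $f_e$ homogeneous of degree $e$. Choose
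$u_e\in\W(\fg)$ of weight $e$ with symbol $f_e$, and put $a_f=\sum\hbar^e\wt u_e$. The
terms of $u_e$ containing derivatives have fewer than $e$ factors. Therefore
\begin{equation}\label{eq:taylor}
 \tau(a_f)=f(A+\hbar\wt b)+\hbar\,r,
\end{equation}
where $r$ is a polynomial in $\hbar$ and the variables $\hbar z^{j+1}\partial^jb$.
These variables have $\rho'$-order $s-\rho'>0$.

Let $J'$ be a generator of $\W(\fm)$, with symbol $P'$ of degree $\Delta$. The
stabilizer of $A$ in $W$ is $W_\fm$. So there is $f\in\CC[\fh]^W$ with
$f(A+y)=P'(y)$ modulo terms of degree $>\Delta$ in $y$. By (\ref{eq:taylor}) and the
choice of $\rho'$, the element $\hbar^{-\Delta}\tau(a_f)$ differs from $\wt J'$ by
terms of higher order. The same approximation then holds for all monomials in the
generators. Hence every element of $\W(\fm)_K$ lies in $\tau\W(\fg)_K$ modulo terms of
higher order. Since the orders are discrete, the density follows.

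Now $Q'=Q-Az^{-s}$ has a pole of order $<\rho'$, so $\tau_{Q'}$ preserves $G_{\rho'}$.
Thus $\tau_Q\W(\fg)_K$ is dense in $\tau_{Q'}\W(\fm)_K$ for $G_{\rho'}$, and hence for
$G_\rho$. We conclude by induction on the number of terms of $Q$, applied to $\fm$ and
$Q'$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $U=\W(\fl)$ and $B^i=f_i(\wt J^i-g_i)$, where $f_i\in K^\times$ and $g_i\in K$.
Suppose that $\tau_QB^i\equiv\wt b_i+c_i\pmod t$, where the $b_i$ form a basis of
$\fh$ and $c_i\in\CC$. Then $\tau_QU_K$ is $t$-adically dense in $\pi_K$, and the
ordered monomials in the $B^i$ form an $O$-basis of
$\{a\in U_K\mid\tau_Qa\in\wt\pi[[t]]\}$. Those of degree $\leq e$ form a basis of its
part of degree $\leq e$.
\end{lemma}

\begin{proof}
These monomials are triangular, with respect to the degree and the number of
derivatives, in the basis given by (W1). So those of degree $\leq e$ form a $K$-basis
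of the corresponding part of $U_K$. For the same reason the reductions modulo $t$ of
all their images form a basis of $\wt\pi$. The assertions follow.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $Q$ be a polar part and $\alpha$ a simple root with $(\alpha|Q)\neq0$. There is a
$K$-linear automorphism $R$ of $\wh\pi$, preserving $\wt\pi[[t]]$, such that
\[
 R\,\tau_Q=\tau_{s_\alpha Q}\ \hbox{ on }\W(\fg)_K,\qquad
 R\equiv s_\alpha\tau_\nu\pmod t\ \hbox{ for some }\nu\in\fh .
\]
Consequently $\fo_Q$ depends only on the orbit $WQ$.
\end{lemma}

\begin{proof}
Let $U\supset\W(\fg)$ be the algebra generated by $T$ and $\alpha^\perp$ as in (W2),
and put $q=(\beta|Q)$. Then
\[
 \tau_Q\wt T=\wt T+2q\wt\beta+q^2+2\epsilon(z\partial_zq-q),
\]
and $\tau_{s_\alpha Q}\wt T$ is obtained by changing $q$ to $-q$. Let
$B=(\wt T-q^2)/2q$. We have $1/q\in tO$, and $\epsilon(1-z\partial_zq/q)$ is congruent
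to a constant $c$ modulo $t$. Hence
\[
 \tau_QB\equiv\wt\beta-c,\qquad \tau_{s_\alpha Q}B\equiv-(\wt\beta-c)\pmod t .
\]
For $b\in\alpha^\perp$ both maps send $\wt b-(b|Q)$ to $\wt b$. By
Lemma \ref{lem:basis} the two maps induce the same filtration on $U_K$, and both extend
to isomorphisms of its completion with $\wh\pi$. Take
$R=\tau_{s_\alpha Q}\tau_Q^{-1}$. Modulo $t$ it fixes $\wt b$ for $b\in\alpha^\perp$
and sends $\wt\beta$ to $2c-\wt\beta$, as required.

The last assertion follows because $s_\alpha Q=Q$ when $(\alpha|Q)=0$.
\end{proof}

An \emph{irregular type} is a polar part $Q$ such that $\theta Q\in WQ$. In this case
$\theta\fo_Q=\fo_{\theta Q}=\fo_Q$, so $\fo_Q$ is an integral form. Choose $Q$ standard
in its orbit, and let $\fl$ be its centralizer. The centralizer of $\theta Q$ is
$\sigma^{-1}\fl$. There is a unique $w\in W$ which sends $\theta Q$ to $Q$ and the
positive roots of $\sigma^{-1}\fl$ to positive roots. Put
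\[
 \sigma_Q=\sigma w^{-1},\qquad \theta_Q=\sigma_Q^{-1}\otimes\gamma=w\theta .
\]
The isometry $\sigma_Q$ permutes the simple roots of $\fl$. Its $N$th power lies in $W$
and fixes $Q$, so it lies in $W_\fl$ and is therefore trivial.

\begin{theorem}\label{th:miura}
There is a $K$-linear homomorphism $\Phi:\W(\fg)_K\to\wh\W(\fl)$ with dense image such
that
\[
 \Phi\,\theta=\theta_Q\,\Phi,\qquad \Phi^{-1}\bigl(\wt\W(\fl)[[t]]\bigr)=\fo_Q .
\]
Moreover, $\Phi\equiv\tau_\eta\tau_Q\pmod t$ on $\fo_Q$, for some $\eta\in\fz(\fl)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:refl} along a reduced word for $w$, starting from $\theta Q$. Its
hypothesis holds at each step, because no inversion of $w$ is a root of
$\sigma^{-1}\fl$. We obtain an automorphism $R$ of $\wh\pi$ such that
$R\tau_{\theta Q}=\tau_Q$ on $\W(\fg)_K$ and $R\equiv\tau_\nu w\pmod t$ for some
$\nu\in\fh$. Then $\Theta=R\theta$ satisfies
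\[
 \Theta\,\tau_Q=\tau_Q\,\theta\ \hbox{ on }\W(\fg)_K .
\]
By Lemma \ref{lem:dense} with $\rho=0$, $\Theta$ preserves $\wh\W(\fl)$ and
$\Theta^N=1$ on it. By (W3), $\theta_Q$ has the same properties. It remains to conjugate
$\Theta$ into $\theta_Q$.

The automorphism $\Theta\theta_Q^{-1}$ is $K$-linear and congruent to $\tau_\nu$ modulo
$t$. So $\tau_\nu$ preserves $\wt\W(\fl)$. Apply it to an element of weight $2$ whose
symbol is the quadratic form of $\fh\cap[\fl,\fl]$. We find that the projection of $\nu$
to $[\fl,\fl]$ lies in the weight $1$ subspace of $\W(\fl)$, which is $\fz(\fl)$. Hence
$\nu\in\fz(\fl)$. The relation $\Theta^N=1$ now gives $\sum_{j=0}^{N-1}\sigma_Q^j\nu=0$.
Therefore $\nu=(\sigma_Q^{-1}-1)\eta$ with $\eta\in\fz(\fl)$, and
$\tau_\eta\Theta\tau_\eta^{-1}=g\theta_Q$, where $g\equiv1\pmod t$.

For $p\geq1$ let $\Gamma_p$ be the group of $K$-linear automorphisms of $\wh\W(\fl)$
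that are congruent to $1$ modulo $t^p$ on $\wt\W(\fl)[[t]]$. These groups are normalized
by $\theta_Q$, and $\Gamma_1$ is complete with respect to them. If $\varphi\in\Gamma_p$
and $c\in\CC$, then $\varphi^c=\sum_j\binom cj(\varphi-1)^j$ also lies in $\Gamma_p$.
Indeed, modulo any power of $t$ its multiplicativity is a polynomial identity in $c$,
which holds for positive integers. So $\Gamma_p/\Gamma_{p+1}$ is a complex vector space,
and $H^1(\ZZ/N,\Gamma_p/\Gamma_{p+1})=0$.

The relation $(g\theta_Q)^N=1$ says that $g$ defines a $1$-cocycle of $\ZZ/N$ with
values in $\Gamma_1$. By successive approximation it is a coboundary, that is,
$\varphi g\theta_Q\varphi^{-1}=\theta_Q$ for some $\varphi\in\Gamma_1$. Take
$\Phi=\varphi\tau_\eta\tau_Q$.
\end{proof}

\begin{remark}
If $\fg$ is simply laced and $k+h^\vee=1$, then $\epsilon=0$ in (W2). In this case
$R=s_\alpha$ in Lemma \ref{lem:refl}, and one may take $\Phi=\tau_Q$. For $\fl=\fh$ this
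is the shifted twisted free field realization used in \cite{BM,BBCCN}.
\end{remark}

\section{Whittaker modules over $\W(\fg)$}

Let $Q$ be an irregular type. Denote by $\mathcal C_Q$ the category of $\sigma$-twisted
$\W(\fg)$-modules all of whose vectors are $\fo_Q$-bounded. A nonzero vector $v$ in a
$\sigma$-twisted module $M$ is a \emph{Whittaker vector of type} $Q$ if
\begin{equation}\label{eq:type}
 Y(a,z)v\in\CC v+tM[[t]]\qquad\hbox{for all }a\in\fo_Q .
\end{equation}
A module generated by such a vector is a \emph{Whittaker module of type} $Q$. It lies in
$\mathcal C_Q$ by Lemma \ref{lem:bounded}(a). These notions depend only on $WQ$, and not
on a choice of generators. For $Q=0$ we recover highest weight vectors. The relation
with (\ref{eq:whit}) is explained in the next section.

Let $\mathcal C(\fl,\sigma_Q)$ be the category of $\sigma_Q$-twisted $\W(\fl)$-modules
in which for every $v$ there is a number $c$ such that $u_nv=0$ for all $u$ and all
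$n>c$.

\begin{theorem}\label{th:main}
(a) Pull-back along $\Phi$ is an equivalence $\mathcal C(\fl,\sigma_Q)\to\mathcal C_Q$.
It preserves the underlying vector spaces.

(b) Under this equivalence, highest weight vectors correspond to Whittaker vectors of
type $Q$. In particular, the universal Whittaker modules of type $Q$ correspond to the
twisted Verma modules over $\W(\fl)$, and the irreducible ones are parametrized by
$\CC^d$, where $d=\dim\fh^{\sigma_Q}$.

(c) If a module in $\mathcal C_Q$ contains a Whittaker vector of type $Q'$, then
$Q'\in WQ$.

Thus the irreducible $\sigma$-twisted Whittaker modules over $\W(\fg)$ are in bijection
with the pairs formed by a $W$-orbit of irregular types $Q$ and a $\sigma_Q$-twisted
highest weight of $\W(\fl)$.
\end{theorem}

\begin{proof}
The category $\mathcal C(\fl,\sigma_Q)$ consists of the modules all of whose vectors are
bounded for the integral form $\wt\W(\fl)\otimes O$. By Theorem \ref{th:miura}, $\Phi$
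identifies the completion of $\W(\fg)_K$ with $\wh\W(\fl)$, together with the products,
the filtrations and the automorphisms $\theta$, $\theta_Q$. By
Lemma \ref{lem:bounded}(b), an object of either category is the same as a continuous map
$Y$ on this common completion satisfying (\ref{eq:equiv}) and (\ref{eq:borch}). This
proves (a).

The subspace $\Phi(\fo_Q)$ is dense in $\wt\W(\fl)[[t]]$. So (\ref{eq:type}) says that
$Y(\wt u,z)v\in\CC v+tM[[t]]$ for all $u\in\W(\fl)$. This is the definition of a highest
weight vector, and (b) follows from the end of Section 2.

Suppose that $Q'\notin WQ$. Choose representatives of the two orbits whose difference has
a pole of the least possible order $s>0$. Then
\[
 Q=Q_0+Az^{-s}+\cdots,\qquad Q'=Q_0+A'z^{-s}+\cdots,
\]
where all terms of $Q_0$ have poles of order $>s$. We may assume that $Q_0$ is standard,
with centralizer $\fm$. By minimality $A'\notin W_\fm A$, so there is
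$f\in\CC[\fh]^{W_\fm}$ with $f(A)=0$ and $f(A')=1$. The element $a_f\in\W(\fm)_K$, defined
as in the proof of Lemma \ref{lem:dense}, satisfies
\[
 \tau_{Q-Q_0}a_f\equiv0,\qquad \tau_{Q'-Q_0}a_f\equiv1\pmod t .
\]
By Lemma \ref{lem:dense} there is $a\in\W(\fg)_K$ with $\tau_{Q_0}a-a_f\in G_s^1$. Both
shifts above preserve $G_s$, and $G_s^1\subset G_0^1$. Hence $a\in t\fo_Q$ and
$a-1\in t\fo_{Q'}$.

Let $a_p$ be the $p$th power of $a$ for the product $\circ_{-1}$. Then $a_p\in t^p\fo_Q$
and $a_p-1\in t\fo_{Q'}$. If $v$ is a Whittaker vector of type $Q'$, the constant term of
$Y(a_p,z)v$ equals $v$ for every $p$. So $v$ is not $\fo_Q$-bounded, which proves (c).
\end{proof}

\section{Universal Whittaker modules and the irreducibility criterion}

Fix a rational $s>0$, and assume that $Ns\in\ZZ$. Let $\chi=(\chi^i_n)$ be complex
numbers, indexed by the modes $J^i_n$ with $s(\Delta_i-1)\leq n\leq s\Delta_i$. Let
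$M(s,\chi)$ be the universal $\sigma$-twisted module generated by a vector $v$ satisfying
(\ref{eq:whit}). Put
\[
 \chi^i(z)=\sum_n\chi^i_nz^{-n},\qquad \wh\chi^i(z)=z^{s\Delta_i}\chi^i(z)\in O,\qquad
 B^i=z^{s(\Delta_i-1)}\bigl(\wt J^i-\chi^i(z)\bigr).
\]
The $B^i$ are eigenvectors of $\theta$, and (\ref{eq:whit}) says that $B^i_{[m]}v=0$ for
$m\geq0$. The modes $B^i_{[-m]}$ with $m>0$ are the $J^i_n$ with $n<s(\Delta_i-1)$. We
assign to $B^i_{[-m]}$ the \emph{level} $m$.

Write $P=(P_1,\dots,P_\ell)$ and choose $A\in\fh$ with $P(A)=\wh\chi(0)$. We call $A$ the
\emph{leading term} of $\chi$.

\begin{theorem}\label{th:regular}
Suppose that the leading term $A$ is regular. Then $M(s,\chi)$ is irreducible. It is the
pull-back along $\Phi$ of a twisted Fock module of $\pi$, for an irregular type
$Q=Az^{-s}+\cdots$. The ordered products of the $J^i_n$, $n<s(\Delta_i-1)$, applied to
$v$ form a basis of it. Distinct pairs $(s,\chi)$ with regular leading terms give
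non-isomorphic modules.
\end{theorem}

\begin{proof}
The differentials $b_i=dP_i(A)$ form a basis of $\fh$. By Hensel's lemma there is a unique
$Z=Az^{-s}+\cdots\in\fh\otimes K$ with $P_i(Z)=\chi^i(z)$ for all $i$. The element
$\theta Z$ satisfies the same equations, so $\theta Z\in WZ$. Hence the polar part $Q$ of
$Z$ is an irregular type, and $\fl=\fh$.

In $\tau_Q\wt J^i$ the terms coming from derivatives have at most $\Delta_i-1$ factors.
Expanding $P_i(Q+\wt b)-P_i(Z)$ by Taylor's formula, we get
$\tau_QB^i\equiv\wt b_i+c_i\pmod t$ with $c_i\in\CC$. By Lemma \ref{lem:basis} the ordered
monomials in the $B^i$ form an $O$-basis of $\fo_Q$.

Let $v$ be any nonzero vector satisfying (\ref{eq:whit}), in any module $M$. We prove
(\ref{eq:type}) by induction on $\deg a$. It suffices to treat $B^i\circ_nb$, where $n<0$
and $b$ is a monomial for which (\ref{eq:type}) is known. Apply (\ref{eq:borch}) to $B^i$,
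$b$ and $v$, with $0\leq m<1$. The second term on the right vanishes, and the first
contains only positive powers of $z$. Thus
\[
 \sum_{j\geq0}\binom{m-1}jY(B^i\circ_{n+j}b,z)v\in tM[[t]] .
\]
For $n+j\geq0$ the element $B^i\circ_{n+j}b\in\fo_Q$ has degree less than
$\Delta_i+\deg b$. So (\ref{eq:type}) follows by descending induction on $n$.

By Theorem \ref{th:main}, $v$ is a highest weight vector for $\W(\fh)=\pi$. It therefore
generates a $\sigma_Q$-twisted Fock module, which is irreducible since $k+h^\vee\neq0$.
Next,
\begin{equation}\label{eq:PhiB}
 \Phi(B^i)\equiv\wt b_i+c_i'\pmod t,\qquad c_i'\in\CC .
\end{equation}
The right-hand side is an eigenvector of $\theta_Q$. If its eigenvalue is not $1$, then
$c'_i=0$ and $b_i$ has no zero mode. The remaining $b_i$ form a basis of $\fh^{\sigma_Q}$.
So there is exactly one Fock module whose vacuum is killed by all $B^i_{[m]}$, $m\geq0$.
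Hence $M(s,\chi)$ is nonzero and equal to this module.

By (\ref{eq:PhiB}), for $m>0$ the operator $B^i_{[-m]}$ equals $(b_i)_{-m}$ plus operators
that raise the grading of the Fock module by less than $m$. This gives the basis. Finally,
an isomorphism $M(s,\chi)\simeq M(s',\chi')$ forces the orbits of the irregular types to
agree, by Theorem \ref{th:main}(c). Hence $s=s'$. It sends $v$ to a multiple of the vacuum,
so $\chi=\chi'$.
\end{proof}

In the rest of this section $\sigma=1$ and $s$ is a positive integer, and we take $N=1$. The
leading term is now arbitrary. Let $\fo_\chi$ be the $O$-span of all iterated products of
$1$ and the $B^i$. Let $M_{\leq d}\subset M=M(s,\chi)$ be the span of the ordered products
of the $B^i_{[-m]}$ of total level $\leq d$, applied to $v$.

\begin{lemma}\label{lem:pbw}
For every $\chi$, the ordered products of the $B^i_{[-m]}$, $m>0$, applied to $v$ form a
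basis of $M$. We have $a_{[n]}M_{\leq d}\subset M_{\leq d-n}$ for $a\in\fo_\chi$. The
$B^i_{[-m]}$ act on $\operatorname{gr}M$ as multiplication by independent variables.
\end{lemma}

\begin{proof}
If $A$ is regular, then $\fo_\chi=\fo_Q$, and $M_{\leq d}$ is the filtration defined by the
grading of the Fock module. So the assertions follow from the preceding proof.

The set of such $\chi$ is Zariski dense. In the product of the corresponding modules consider
the vector $(v)_\chi$. It generates a restricted module $\mathbf M$ over the ring of scalars
$\CC[\chi]$, because $u_nv=0$ for $n>s\deg u$, independently of $\chi$. The ordered products
span $\mathbf M$ by (\ref{eq:straight}), and they are independent over $\CC[\chi]$. The other
two assertions are polynomial identities for matrix entries in this basis, so they hold in
$\mathbf M$.

The specialization of $\mathbf M$ at any $\chi$ is a quotient of $M(s,\chi)$. By
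(\ref{eq:straight}) the two modules coincide.
\end{proof}

Choose the leading term $A$ so that its centralizer $\fm$ is standard. Substitute
$b\mapsto(b|A)z^{-s-1}$ in the differential polynomial $J^i$. The result has the form
\[
 z^{-(s+1)\Delta_i}\bigl(P_i(A)+c_i(A)z^s+O(z^{2s})\bigr),
\]
which defines the numbers $c_i(A)$. Let $D$ be the discriminant, that is, the polynomial with
$D(P(y))=\prod_\alpha\alpha(y)$, the product being over all roots.

\begin{theorem}\label{th:criterion}
Let $\sigma=1$ and let $s$ be a positive integer. The function
$D\bigl(\wh\chi(z)-z^sc(A)\bigr)$ vanishes at $z=0$ to order at least $\rank[\fm,\fm]$. The
module $M(s,\chi)$ is irreducible if and only if the order equals $\rank[\fm,\fm]$. For
$s\geq2$ the term $z^sc(A)$ may be omitted.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to $\fm$.} Let $\hbar=z^s$ and $\tau=\tau_{Az^{-s}}$. We mark the
objects attached to $\fm$ by a prime. Write $P_i(A+y)=f_i(P'(y))$. The stabilizer of $A$ is
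$W_\fm$, so the matrix $F=(\partial_jf_i(0))$ is invertible. Hence there is a unique datum
$\chi'$ for $\fm$, with leading term $0$, such that
\begin{equation}\label{eq:transport}
 \wh\chi(z)\equiv f(\wh\chi'(z))+\hbar\,c(A)\pmod{z\hbar}.
\end{equation}
Put $M'=M(s,\chi')$, with generator $v'$, and $\fo'=\fo_{\chi'}$. Let
\[
 X^j=\hbar^{\Delta'_j}\wt J'^j=\wh\chi'^j+\hbar B'^j\in z\fo' .
\]

By (\ref{eq:taylor}) and (W1), $\tau(\hbar^{\Delta_i}\wt J^i)$ is a $\CC[\hbar]$-linear
combination of monomials in the $X^j$, and it equals $f_i(X)$ modulo $\hbar$ times such
combinations. Here the products in $f_i(X)$ are taken with $\circ_{-1}$. The component of a
non-empty monomial along the vacuum is divisible by $\hbar^2$. Comparing vacuum components, we
get
\[
 \tau(\hbar^{\Delta_i}\wt J^i)\equiv f_i(X)+\hbar\,c_i(A)
 \equiv f_i(\wh\chi')+\hbar\sum_jF_{ij}B'^j+\hbar\,c_i(A)\pmod{z\hbar\fo'} .
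\]
Together with (\ref{eq:transport}) this gives
\[
 \tau B^i\equiv\sum_jF_{ij}B'^j\pmod{z\fo'} .
\]
Regard $M'$ as a $\W(\fg)$-module via $\tau$. By Lemma \ref{lem:pbw} the vector $v'$ satisfies
(\ref{eq:whit}). The resulting map $M(s,\chi)\to M'$ induces on the associated graded spaces the
linear substitution $F$, so it is bijective.

Let $\rho=s-1/\max\Delta'_j$. Since $\wt J'^j\in z^{1-s\Delta'_j}\fo'$, we have
$\W(\fm)_K\cap G_\rho^p\subset z^p\fo'$ for all integers $p$. By Lemmas \ref{lem:dense} and
\ref{lem:pbw}, a given mode of $\W(\fm)$ acts on a given vector of $M'$ as a finite linear
combination of modes of $\W(\fg)$. So the two algebras have the same submodules in $M'$.

The module $M'$ is the tensor product of the analogous modules for $\fz(\fm)$ and for the simple
ideals $\fn$ of $\fm$. The first is irreducible by Theorem \ref{th:regular}. All factors have
countable dimension, so $M'$ is irreducible if and only if every factor is.

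\emph{Step 2: a simple ideal $\fn$.} Drop the primes. Let $h$ be the Coxeter number of $\fn$ and
$J$ the unique generator of weight $h$. Let $\xi_\fn$ be the eigenvalue of $J_{sh-1}$ on $v$. We
claim that the factor attached to $\fn$ is irreducible if and only if $\xi_\fn\neq0$.

Suppose that $\xi_\fn\neq0$. Since $\chi^j_{s\Delta_j}=0$ and $0<(\Delta_j-1)/h<1$, the conditions
(\ref{eq:whit}) for the slope $s$ coincide with those for the slope $s-1/h$. For the latter slope,
all basic invariants except that of degree $h$ vanish on the leading term, and that one does not.
Such an element is regular \cite{Ko}, so Theorem \ref{th:regular} applies.

Suppose that $\xi_\fn=0$, and let $v_1=J_{s(h-1)-1}v$. For $n\geq s(\Delta_j-1)$ the commutator
$[J^j_n,J_{s(h-1)-1}]$ is a sum of modes $u_p$ with
\[
 \deg u\leq E:=\Delta_j+h-2,\qquad p\geq sE-1 .
\]
A monomial in the $\wt J^i$ with $q$ factors and degree $e$ lies in $z^{q-se}\fo_\chi$. So its
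$p$th mode kills $v$ unless $p\leq se-q$. Since $E\geq h\geq2$, this leaves only the case $q=1$,
$e=E=h$, $p=sh-1$. In that case the mode is a multiple of $J_{sh-1}$, and it kills $v$ as well.

Hence $v_1$ again satisfies (\ref{eq:whit}). By (\ref{eq:straight}) and Lemma \ref{lem:pbw}, the
associated graded space of the submodule generated by $v_1$ is the ideal generated by one of the
variables. So this submodule is nonzero and proper.

\emph{Step 3: the discriminant.} Near $0$, the function $D\circ f$ is a unit times the product of
the discriminants $D_\fn$. The polynomial $D_\fn$ is weighted homogeneous of degree $h\rank\fn$. So
each of its monomials has at least $\rank\fn$ factors, with equality only for the power of the
invariant of degree $h$. This power does occur, by the regularity statement of \cite{Ko} used above.

Therefore $D\circ f$ vanishes on the arc $\wh\chi'(z)$ to order at least $\rank[\fm,\fm]$, with
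equality if and only if all $\xi_\fn$ are nonzero. This depends only on the arc modulo $z^2$. The
theorem now follows from (\ref{eq:transport}).
\end{proof}

\section{Examples}

\subsection{The Virasoro algebra}
Let $\fg=sl_2$ and let $s$ be a positive integer. The conditions (\ref{eq:whit}) read
$L_nv=\chi_nv$ for $s\leq n\leq2s$ and $L_nv=0$ for $n>2s$. Theorem \ref{th:criterion} says that
$M(s,\chi)$ is irreducible if and only if $(\chi_{2s},\chi_{2s-1})\neq(0,0)$. This is the criterion
of \cite{LGZ,FJK}. If $\chi_{2s}=0\neq\chi_{2s-1}$, the module is the Fock space of a boson with
half-integral modes, for every central charge.

\subsection{The algebra $W_3$}
Let $\fg=sl_3$, with generators $J^1=L$ and $J^2$ of weight $3$. Consider the conditions
$L_1v=\chi_1v$, $J^2_1v=\chi_2v$, with all higher modes killing $v$. For $\chi_1\neq0$ they are of
slope $1/2$, with leading term proportional to $(1,0,-1)$. Theorem \ref{th:regular} then gives
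irreducibility, in agreement with \cite{AY}. For $\chi_1=0\neq\chi_2$ they are of slope $1/3$ and the
leading term is again regular, so this module is irreducible too.

\subsection{Gaiotto vectors}
Let $\sigma$ have order $r$. Let $J$ be the generator of largest weight $h$ among those with modes in
$\frac1r+\ZZ$. The Gaiotto vector of \cite{G,KMST} satisfies $J_{1/r}v=\Lambda v$, and is killed by all
other positive modes of the generators. These are the conditions (\ref{eq:whit}) for $s=1/rh$. For
$\Lambda\neq0$ the leading term is an eigenvector of a (twisted) Coxeter element, and is regular
\cite{Ko,Sp}. Hence the universal module generated by a Gaiotto vector is irreducible, for every $\fg$,
every $\sigma$ and every $k\neq-h^\vee$.

\subsection{Type $A$}
Let $\fg=sl_n$, let the $P_i$ be the coefficients of the characteristic polynomial, and let $s\geq2$ be
an integer. The simple ideals $\fn$ correspond to the multiple eigenvalues of $A$. The condition
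$\xi_\fn\neq0$ means that the curve
\[
 \lambda^n+\sum_i\wh\chi^i(z)\,\lambda^{n-\Delta_i}=0
\]
is smooth at the corresponding point over $z=0$. So $M(s,\chi)$ is irreducible if and only if this
spectral curve is smooth along $z=0$.

\end{document}
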